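# A short proof that spin wavelets form nearly tight frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geller and Mayeli proved that spin wavelets on the sphere, sampled on fine enough partitions, form nearly tight frames. Their proof uses a $T(1)$ theorem, pseudodifferential operators and the wave equation. We prove the theorem using the fundamental theorem of calculus, the Cauchy–Schwarz inequality and the ladder relations for spin harmonics. The proof gives an explicit constant independent of the spin. It needs neither smoothness of the multiplier nor a lower bound on the areas of the cells. Separately, we derive their compact-support and localization results from Poisson summation.

## 1. The theorem

Let $\mu$ be area and $d$ geodesic distance on $S^2$. Fix $s\in\mathbb Z$. The space $L^2_s$ of square-integrable spin $s$ functions has the orthonormal basis ${}_sY_{lm}$, where $l\ge |s|$ and $|m|\le l$. The spin Laplacian acts by

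$$\Delta_s\,{}_sY_{lm}=\lambda_l\,{}_sY_{lm},\qquad \lambda_l=l(l+1)-|s|(|s|+1).$$

Let $P$ be the projection onto its kernel, which is spanned by the harmonics with $l=|s|$.

Given a multiplier $f$, the *spin wavelet* at $x\in S^2$ and scale $t>0$, introduced in [2], is

$$W_{x,t}=\sum_{l,m}\overline{f(t^2\lambda_l)}\;\overline{{}_sY_{lm}(x)}\;{}_sY_{lm}.$$

Thus $\langle F,W_{x,t}\rangle=(f(t^2\Delta_s)F)(x)$. Values at $x$ are taken in any rotated spherical coordinate chart containing $x$. Changing the chart multiplies $W_{x,t}$ by a number of modulus one, which affects nothing below.

**Theorem 1.** *Let $a>1$, and let $f:[0,\infty)\to\mathbb C$ satisfy $f(0)=0$ and*

$$\Gamma:=\sup_{\lambda>0}\sum_{j\in\mathbb Z}(1+a^{2j}\lambda)^2\,|f(a^{2j}\lambda)|^2<\infty .$$

*Put $C_0=76\,\Gamma$. Let $0<b\le1$ and $\mathcal J\subseteq\mathbb Z$. For each $j\in\mathcal J$, let $\{E_{j,k}\}_k$ be a finite measurable partition of $S^2$ into sets of diameter at most $ba^j$. Choose $x_{j,k}\in E_{j,k}$ and set*

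$$\phi_{j,k}=\mu(E_{j,k})^{1/2}\,W_{x_{j,k},a^j}.$$

*(a) The series*

$$SF=\sum_{j\in\mathcal J}\sum_k\langle F,\phi_{j,k}\rangle\phi_{j,k},\qquad QF=\sum_{j\in\mathcal J}|f|^2(a^{2j}\Delta_s)F$$

*converge unconditionally for all $F\in L^2_s$. They define bounded operators, and $\|S-Q\|\le C_0b$.*

*(b) Suppose that $\mathcal J=\mathbb Z$ and that $0<A_a\le\sum_j|f(a^{2j}\lambda)|^2\le B_a$ for all $\lambda>0$. Then for all $F\in L^2_s$,*

$$(A_a-C_0b)\|(I-P)F\|^2\le\sum_{j,k}|\langle F,\phi_{j,k}\rangle|^2\le(B_a+C_0b)\|(I-P)F\|^2 .$$

*In particular, $\{\phi_{j,k}\}$ is a frame for $(I-P)L^2_s$ when $C_0b<A_a$.*

Every $f\in\mathcal S(\mathbb R^+)$ with $f(0)=0$ is covered. Indeed, such an $f$ satisfies $(1+\xi)|f(\xi)|\le c\min(\xi,1/\xi)$ for some $c$. Summing two geometric series gives $\Gamma\le 2c^2/(1-a^{-4})$.

### Previous work

Geller and Mayeli [1, Theorems 1.2 and 4.2] proved (a), for cofinite $\mathcal J$, and (b), with an unspecified constant $C_0$. They assumed that $f$ is a Schwartz function and that

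$$\mu(E_{j,k})\ge c_0(ba^j)^2\quad\text{whenever } ba^j<\delta_0. \tag{1}$$

Their proof follows their scalar argument [3] and has four stages:

1. They prove kernel estimates using finite propagation speed and Strichartz's pseudodifferential functional calculus.
2. They prove a $T(1)$ theorem on manifolds.
3. They use it to bound a class of summation operators.
4. They express the discretization error as an integral of such operators.

I know of no other proof of their theorem.

Other routes are known when $f$ has compact support. Exact cubature at suitable nodes then gives tight frames. This is due to Narcowich, Petrushev and Ward [4] for $s=0$; see [5, §3] for general spin. In the scalar case, sampling inequalities for band-limited functions give nearly tight frames; see Feichtinger, Führ and Pesenson [6] and, recently, Wu and Zhuang [7]. These results cover neither $f(\xi)=\xi e^{-\xi}$ nor wavelets supported in small caps.

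### What is new

Our proof uses none of the four stages above. The sum over $k$ at one scale is a Riemann sum for the scalar function $|u|^2$, where $u=f(t^2\Delta_s)F$. We bound its error by $76\,b\,\|(1+t^2\Delta_s)u\|^2$ with no band limitation, and Parseval's identity sums these bounds over the scales.

The result is also stronger than the one in [1]. Hypothesis (1) is removed, $f$ need not be smooth or rapidly decreasing, and $C_0$ is explicit and independent of $s$.

The ingredients have precedents. Controlling sampling errors by oscillations is the method of Feichtinger and Gröchenig; see [8]. Lemma 2 below is an explicit $L^1$ version, on the sphere, of the oscillation estimates of Christensen [9] and Christensen–Ólafsson [10, §3]. Passing to the scalar $|u|^2$ is also a step in the cubature argument in [5].

Section 2 recalls the classical description of spin harmonics. Section 3 is the entire proof of Theorem 1. Section 4 proves the other two results announced in [1].

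## 2. Spin functions on the rotation group

Let $G=SO(3)$, with Haar measure of mass $4\pi$. The map $g\mapsto ge_3$ carries this measure to $\mu$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $L^1$ norms on $G$.

Let $X,Y,Z$ be the matrices of $v\mapsto e_i\times v$ for $i=1,2,3$. They also act as real vector fields on $G$, for example

$$Xu(g)=\frac{d}{d\tau}u(ge^{\tau X})\Big|_{\tau=0}.$$

We use the following classical identities [11, 12]; see also [5, §2].

**Spin functions.** A spin $s$ function is the same as a function on $G$ satisfying $u(ge^{\psi Z})=e^{-is\psi}u(g)$. Its component in the spherical coordinates rotated by $R$, as used in [1], is

$$u_R(\theta,\varphi)=u(Re^{\varphi Z}e^{\theta Y}). \tag{2}$$

This identification preserves $L^2$ norms. Spin $0$ functions are ordinary functions on $S^2$, and $Z$ annihilates them. If $u$ has spin $s$, then $|u|^2$ has spin $0$.

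**Raising and lowering.** The spin-raising and spin-lowering operators are

$$\eth=iX-Y,\qquad \bar\eth=-iX-Y. \tag{3}$$

Their usual coordinate formulas are recovered by putting $\partial_\psi=-is$ in the Euler-angle identity

$$Y\mp iX=e^{\mp i\psi}\Big(\partial_\theta\pm\frac{i}{\sin\theta}(\partial_\varphi-\cos\theta\,\partial_\psi)\Big),\qquad g=Re^{\varphi Z}e^{\theta Y}e^{\psi Z}.$$

With ${}_nY_{lm}=0$ for $|n|>l$, the ladder relations are

$$\eth\,{}_nY_{lm}=c_{l,n}\,{}_{n+1}Y_{lm},\qquad \bar\eth\,{}_{n+1}Y_{lm}=-c_{l,n}\,{}_nY_{lm},\qquad c_{l,n}=\sqrt{l(l+1)-n(n+1)}. \tag{4}$$

**Addition formula.** We have $\sum_m|{}_sY_{lm}|^2=(2l+1)/4\pi$. In Theorem 1, $|f(\xi)|\le\sqrt\Gamma/(1+\xi)$ and $f(0)=0$. Hence the series defining $W_{x,t}$ converges in $(I-P)L^2_s$.

## 3. Proof of Theorem 1

**Lemma 2 (Riemann sums).** *Let $\{E_k\}$ be a finite measurable partition of $S^2$ into sets of diameter at most $r$, and let $x_k\in E_k$. For every smooth function $h$ of spin $0$,*

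$$\Big|\sum_k\mu(E_k)h(x_k)-\int_{S^2}h\,d\mu\Big|\le 2r\|Yh\|_1+4r\|Xh\|_1+8r^2\|YXh\|_1 .$$

*Proof.* Given $g\in G$, let $k=k(g)$ be the index with $ge_3\in E_k$. Write

$$g^{-1}x_k=e^{\alpha X}e^{\beta Y}e_3=(\sin\beta,\,-\sin\alpha\cos\beta,\,\cos\alpha\cos\beta),$$

with $|\alpha|\le\pi$ and $|\beta|\le\pi/2$. Then $|\alpha|\le2r$ and $|\beta|\le r$. This is trivial if $r\ge\pi/2$, and otherwise it follows from $\cos\alpha\cos\beta\ge\cos r>0$.

Since $e^{-\beta Y}Xe^{\beta Y}=\cos\beta\,X+\sin\beta\,Z$ and $Zh=0$,

$$\begin{aligned}\frac{d}{d\sigma}h(ge^{\sigma X}e^{\beta Y})&=\cos\beta\;(Xh)(ge^{\sigma X}e^{\beta Y})\\&=\cos\beta\,\Big((Xh)(ge^{\sigma X})+\int_0^\beta (YXh)(ge^{\sigma X}e^{\tau Y})\,d\tau\Big).\end{aligned}$$

Move from $g$ to $ge^{\beta Y}$, and then to $ge^{\alpha X}e^{\beta Y}$, where $h$ takes the value $h(x_k)$. This gives

$$\begin{aligned}|h(x_{k(g)})-h(g)|\le{}&\int_{-r}^{r}|(Yh)(ge^{\tau Y})|\,d\tau+\int_{-2r}^{2r}|(Xh)(ge^{\sigma X})|\,d\sigma\\&+\int_{-2r}^{2r}\int_{-r}^{r}|(YXh)(ge^{\sigma X}e^{\tau Y})|\,d\tau\,d\sigma .\end{aligned}$$

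Integrate over $g$. The lemma follows because Haar measure is right invariant and $\int_Gh(x_{k(g)})\,dg=\sum_k\mu(E_k)h(x_k)$. ∎

**Lemma 3 (Derivatives).** *Let $u$ be a finite linear combination of the ${}_sY_{lm}$ with $l>|s|$. Let $t>0$ and $M=\|(1+t^2\Delta_s)u\|$. Then*

$$\|u\|\le M,\qquad t\|Xu\|\le M,\qquad t\|Yu\|\le M,\qquad t^2\|YXu\|\le3M .$$

*Proof.* Apply a product of $p\le2$ factors, each $\eth$ or $\bar\eth$, to ${}_sY_{lm}$. Only the coefficients $c_{l,n}$ with $s-2\le n\le s+1$ occur in (4). For these four values of $n$ we have $n(n+1)\ge s^2-3|s|$. Also $\lambda_l\ge2|s|+2$, because $l>|s|$. Therefore

$$c_{l,n}^2\le\lambda_l+4|s|\le3\lambda_l .$$

So the product maps these ${}_sY_{lm}$ to mutually orthogonal vectors of norm at most $(3\lambda_l)^{p/2}$.

By (3), each of $X$, $Y$, $YX$ is an average of such products multiplied by constants of modulus one. Hence

$$\|Xu\|,\ \|Yu\|\le\|(3\Delta_s)^{1/2}u\|,\qquad \|YXu\|\le3\|\Delta_su\| .$$

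Finally, $1$, $\sqrt{3\xi}$ and $\xi$ are all at most $1+\xi$ for $\xi\ge0$. Apply this with $\xi=t^2\lambda_l$. ∎

*Proof of Theorem 1.* First let $F$ be a finite linear combination of the ${}_sY_{lm}$. Fix $j\in\mathcal J$, and put $t=a^j$, $u=f(t^2\Delta_s)F$ and $h=|u|^2$. Lemma 3 applies to $u$ because $f(0)=0$. The product rule gives

$$Xh=2\operatorname{Re}(\bar u\,Xu),\qquad Yh=2\operatorname{Re}(\bar u\,Yu),\qquad YXh=2\operatorname{Re}\big(\bar u\,YXu+\overline{Yu}\,Xu\big).$$

By Cauchy–Schwarz and Lemma 3,

$$t\|Xh\|_1\le2M^2,\qquad t\|Yh\|_1\le2M^2,\qquad t^2\|YXh\|_1\le8M^2.$$

With $r=bt$, the error in Lemma 2 is therefore at most $(12b+64b^2)M^2\le76\,bM^2$. Since $\mu(E_{j,k})h(x_{j,k})=|\langle F,\phi_{j,k}\rangle|^2$, this says

$$\Big|\sum_k|\langle F,\phi_{j,k}\rangle|^2-\|f(a^{2j}\Delta_s)F\|^2\Big|\le76\,b\,\big\|(1+a^{2j}\Delta_s)f(a^{2j}\Delta_s)F\big\|^2. \tag{5}$$

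Both sides are continuous in $F$, because the sum over $k$ is finite and $(1+\xi)f(\xi)$ is bounded. So (5) holds for all $F\in L^2_s$.

The series for $Q$ is diagonal in the basis ${}_sY_{lm}$, with nonnegative entries whose sums are at most $\Gamma$. It therefore converges strongly and unconditionally, and $\|Q\|\le\Gamma$. Sum (5) over $j\in\mathcal J$. By Parseval's identity and the definition of $\Gamma$,

$$\Big|\sum_{j,k}|\langle F,\phi_{j,k}\rangle|^2-\langle QF,F\rangle\Big|\le76\,\Gamma\,b\,\|(I-P)F\|^2. \tag{6}$$

In particular, the map $V:F\mapsto(\langle F,\phi_{j,k}\rangle)_{j,k}$ is bounded into $\ell^2$. Hence $S=V^*V$ is bounded, and its series converges unconditionally. As $S-Q$ is self-adjoint, (6) gives (a).

Under the hypothesis of (b) we have $A_a(I-P)\le Q\le B_a(I-P)$, so (6) also gives (b). ∎

**Remark (partitions).** Suitable partitions always exist, even ones satisfying (1). The Voronoi cells of a maximal $r/2$-separated set, with ties broken by index, have diameter at most $r$. For $r\le1$, each contains an open cap of radius $r/4$, and so has area at least $r^2/(4\pi)$.

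**Remark (near tightness).** Let $0\ne f\in\mathcal S(\mathbb R^+)$ with $f(0)=0$. Put $w(y)=|f(e^y)|^2$ and $\delta=2\log a$. The trapezoidal rule gives

$$\Big|\delta\sum_jw(y+j\delta)-\int_{\mathbb R} w\Big|\le\delta^2\int_{\mathbb R}|w''|.$$

So for $a$ near $1$ we may take $A_a,B_a=\delta^{-1}\int w+O(\delta)$. The same estimate for $(1+e^y)^2w(y)$ gives $\Gamma=O(1/\delta)$. The ratio of the frame bounds is therefore $1+O\big((a-1)^2+b\big)$ as $(a,b)\to(1,0)$, uniformly in $s$.

## 4. Compact support and localization

Geller and Mayeli also show that the frame elements can be supported in caps of radius $Ca^j$ [1, Corollary 1.3], and that the kernels are localized near the diagonal [1, Theorem 1.1]. Neither fact was needed above. For completeness, we derive both from one formula.

The kernel of $f(t^2\Delta_s)$ on $G\times G$ is

$$K_t(g,g')=\sum_{l,m}f(t^2\lambda_l)\,{}_sY_{lm}(g)\,\overline{{}_sY_{lm}(g')}.$$

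We have $W_{x,t}=\overline{K_t(g,\cdot)}$ for some $g$ with $ge_3=x$. Write $d=d(ge_3,g'e_3)$ and $\hat q(y)=\int q(\xi)e^{-i\xi y}\,d\xi$.

**Theorem 4.** *Let $f\in\mathcal S(\mathbb R^+)$ with $f(0)=0$.*

*(a) Suppose $f(\xi^2)=\gamma(\xi)$, where $\gamma\in\mathcal S(\mathbb R)$ is even and $\operatorname{supp}\hat\gamma\subseteq[-c,c]$. Then $K_t(g,g')=0$ whenever $d>ct$.*

*(b) For every $N\ge0$ and every smooth differential operator $D$ of order at most $p$ on $G\times G$, there is $C=C(f,s,D,N)$ such that*

$$|DK_t(g,g')|\le C\,t^{-2-p}(1+d/t)^{-N}\qquad\text{for all }t>0.$$

For example, take $\gamma(\xi)=\xi^2\gamma_0(\xi)$, where $\hat\gamma_0\in C_c^\infty(-1,1)$ is even and nonzero. Then (a) and Theorem 1 give nearly tight frames with $\operatorname{supp}\phi_{j,k}\subseteq B(x_{j,k},a^j)$. This is [1, Corollary 1.3] with $C=1$. Reading (b) in the charts (2) gives [1, Theorem 1.1].

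*Proof.* **A formula for the kernel.** Let $\omega(g)\in[0,\pi]$ be the rotation angle of $g$. The function $\omega(g'^{-1}g)$ is a metric on $G$. It is at least $d$, since a rotation moves no point farther than its angle.

Up to signs, the functions $\sqrt{4\pi/(2l+1)}\,{}_nY_{lm}$, with $|n|,|m|\le l$, are the matrix entries of the irreducible unitary representation of dimension $2l+1$ [12]. Its character is $\chi_l=\sin((l+\frac12)\omega)/\sin(\omega/2)$. Hence

$$\sum_{n,m}{}_nY_{lm}(g)\overline{{}_nY_{lm}(g')}=\frac{2l+1}{4\pi}\chi_l(g'^{-1}g). \tag{7}$$

Extend $f$ smoothly to $\mathbb R$ in any way, and put

$$q_t(\xi)=f\big(\xi^2-t^2(|s|+\tfrac12)^2\big).$$

This is an even Schwartz function, and $f(t^2\lambda_l)=q_t(t(l+\frac12))$. In (7), replace $g$ by $ge^{\psi Z}$ and extract the Fourier coefficient in $\psi$ belonging to $n=s$. It vanishes when $l<|s|$. Summing over $l$ gives

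$$K_t(g,g')=\frac1{8\pi^2}\int_{-\pi}^{\pi}k_t(g'^{-1}ge^{\psi Z})\,e^{is\psi}\,d\psi,\qquad k_t=\sum_{l\ge0}(2l+1)\,q_t\big(t(l+\tfrac12)\big)\chi_l . \tag{8}$$

By the formula for $\chi_l$ and Poisson summation,

$$k_t=-\frac{\Theta_t'(\omega)}{\sin(\omega/2)},\qquad \Theta_t(\omega):=\sum_{\xi\in\mathbb Z+\frac12}q_t(t\xi)e^{-i\xi\omega}=\frac1t\sum_{n\in\mathbb Z}(-1)^n\,\hat q_t\Big(\frac{\omega+2\pi n}{t}\Big). \tag{9}$$

**Proof of (a).** Use the entire extension

$$f(z)=\frac1{2\pi}\int\hat\gamma(y)\cos(y\sqrt z)\,dy.$$

It satisfies $|f(z)|\le Ce^{c\sqrt{|z|}}$, so $q_t$ is entire of exponential type at most $c$. By the Paley–Wiener theorem, $\operatorname{supp}\hat q_t\subseteq[-c,c]$.

For $0\le\omega\le\pi$ and all $n$ we have $|\omega+2\pi n|\ge\omega$. So (9) shows that $k_t=0$ where $\omega>ct$. If $d>ct$, the integrand in (8) therefore vanishes.

**Proof of (b).** First let $t\ge1$. The term $l=|s|$ of $K_t$ vanishes. For $l>|s|$ and every $L$ we have $|f(t^2\lambda_l)|\le C_L(tl)^{-L}$. Derivatives of the harmonics grow at most polynomially in $l$, by the identities of Section 2. Thus $DK_t=O(t^{-L})$ for every $L$, which suffices because $d/t\le\pi$.

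Now let $0<t\le1$. The functions $q_t$, and hence the $\hat q_t$, form a bounded set in $\mathcal S(\mathbb R)$. Choose an even $\eta\in C_c^\infty(-5,5)$ equal to $1$ on $[-4,4]$, and set

$$\rho_t(y)=t\,\eta(ty)\,\Theta_t(ty)=\eta(ty)\sum_n(-1)^n\hat q_t(y+2\pi n/t).$$

When $|ty|\le5$ we have $|y+2\pi n/t|\ge\max(|n|,|y|/5)$. So the even functions $\rho_t$ also form a bounded set in $\mathcal S(\mathbb R)$.

The operator $T\rho(y)=\rho'(y)/y=\int_0^1\rho''(\tau y)\,d\tau$ acts continuously on even Schwartz functions. For $v\in\mathbb R^3$ we have $\partial_{v_i}[\rho(|v|)]=v_i\,(T\rho)(|v|)$. By iteration, the functions $v\mapsto(T\rho_t)(|v|)$ form a bounded set in $\mathcal S(\mathbb R^3)$.

In exponential coordinates, (9) reads

$$k_t(e^{v_1X+v_2Y+v_3Z})=-\frac{|v|}{\sin(|v|/2)}\;t^{-3}\,(T\rho_t)(|v|/t),\qquad |v|<4.$$

On this ball the first factor is smooth and the exponential map is a local diffeomorphism. The smaller ball $|v|\le\pi$ is mapped onto $G$, with $\omega=|v|$. Hence derivatives of $k_t$ of order at most $p$ are bounded by

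$$Ct^{-3-p}(1+\omega/t)^{-N-2}.$$

Finally, put $\omega_\psi=\omega(g'^{-1}ge^{\psi Z})$, so that $\omega_\psi\ge d$. Let $\psi_0$ minimize $\omega_\psi$. For $|\psi-\psi_0|\le\pi$, the triangle inequality gives $|\psi-\psi_0|\le\omega_\psi+\omega_{\psi_0}\le2\omega_\psi$. Differentiate (8), and then integrate over the period centred at $\psi_0$:

$$|DK_t|\le Ct^{-3-p}(1+d/t)^{-N}\int_{\mathbb R}\Big(1+\frac{|\psi-\psi_0|}{2t}\Big)^{-2}d\psi=4C\,t^{-2-p}(1+d/t)^{-N}.\qquad∎$$
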